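\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cs}{{\mathfrak c}_s}
\newcommand{\BE}{\mathcal E}
\newcommand{\BA}{\mathcal A}
\newcommand{\BW}{\mathcal W}
\newcommand{\BO}{\mathcal O}
\newcommand{\bS}{\mathscr S}
\newcommand{\bY}{\mathscr Y}
\newcommand{\Sm}{\mathscr S_{\min}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title{A short proof of the transonic limit\\ for travelling waves of the Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiron and Mari\c s proved that, in dimensions two and three, the minimizing travelling waves of the nonlinear Schr\"odinger equation on a nonzero background converge after rescaling to ground states of the Kadomtsev-Petviashvili I equation as their speed tends to the speed of sound. We give a short proof of their theorem under the same hypotheses. An integral identity, applied to a truncation of the wave, bounds the energy in terms of the action and excludes vortices. A Fourier multiplier estimate then gives uniform Sobolev bounds, and weak lower semicontinuity gives compactness. The proof needs neither a continuation in the speed nor the compactness of minimizing sequences for the limit equation.
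\end{abstract}

\noindent{\bf MSC (2020)} Main: 35C07, 35B40, 35Q55, 35Q53. Secondary: 35B45, 35J20.

\tableofcontents

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\tag{NLS}
i\p_t\Psi+\Delta\Psi+F(|\Psi|^2)\Psi=0\qquad\mbox{in }\R^N,\quad N\in\{2,3\},
\end{equation}
for fields whose modulus tends at infinity to a number $r_0>0$ with $F(r_0^2)=0$. The basic examples, which come from superfluidity and from optics, are the Gross-Pitaevskii equation, $F(\varrho)=1-\varrho$, and the cubic-quintic equation. A travelling wave of speed $c$ is a solution $U(x_1-ct,x_2,\dots,x_N)$, so that
\begin{equation}\tag{TW$_c$}
-ic\,\p_{x_1}U+\Delta U+F(|U|^2)U=0 .
\end{equation}
We make two assumptions on $F$, labelled as in \cite{CM}.

\medskip
\noindent{\bf (A2)} $|F(\varrho)|\le C(1+\varrho^{p_0})$ on $[0,\infty)$ for some $p_0\in[1,\infty)$, with $p_0<2$ if $N=3$.

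\medskip
\noindent{\bf (A4)} $F$ is continuous on $[0,\infty)$ and $\mathcal C^2$ near $r_0^2$, $F(r_0^2)=0>F'(r_0^2)$, and
$$F(r_0^2+\eta)=F'(r_0^2)\eta+\tfrac12F''(r_0^2)\eta^2+\BO(\eta^3)\qquad\mbox{as }\eta\to0.$$
The speed of sound and the nonlinear coefficient of the limit equation are
$$\cs=\sqrt{-2r_0^2F'(r_0^2)},\qquad \Gamma=6-\frac{4r_0^4}{\cs^2}F''(r_0^2).$$

{\bf Notation and function spaces.} We write $x=(x_1,x_\perp)$ and $e_1=(1,0,\dots,0)$. The real scalar product of $\C$ is $\langle\cdot,\cdot\rangle$, the norm of $L^p(\R^N)$ is $\|\cdot\|_p$, and integrals are over $\R^N$ unless a domain is shown. The energy space is
$$\BE=\{\psi\in H^1_{loc}(\R^N,\C)\;|\;\nabla\psi\in L^2,\ |\psi|-r_0\in L^2\};$$
see the introduction of \cite{CM1} for equivalent definitions. If $N=3$ and $\psi\in\BE$, the Sobolev embedding gives $\psi-\alpha\in L^6$ for a constant $\alpha$ of modulus $r_0$.

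\medskip
{\bf Hamiltonian structure.} With $V(s)=\int_s^{r_0^2}F$, the energy is $E(\psi)=\int|\nabla\psi|^2+V(|\psi|^2)\,dx$. For $\psi\in\BE$ one can write $\langle i\p_{x_1}\psi,\psi\rangle=\Theta+\p_{x_1}h$ with $\Theta\in L^1$ and $\nabla h\in L^2$. The momentum $Q(\psi)=\int\Theta\,dx$ does not depend on this splitting \cite{CM1,Maris}. If $\psi=\rho e^{i\phi}$ stays away from zero, then $Q(\psi)=-\int(\rho^2-r_0^2)\p_{x_1}\phi\,dx$. The action is $E_c=E+cQ$. Solutions $U\in\BE$ of (TW$_c$) obey the Pohozaev identities (\cite{M2}, Proposition 4.1)
\begin{equation}\label{poho}
E(U)=2\int|\p_{x_1}U|^2dx,\qquad (N-1)E_c(U)=2\int|\nabla_{x_\perp}U|^2dx ,
\end{equation}
whose sum is
\begin{equation}\label{pohosum}
NE_c(U)=2\int|\nabla U|^2dx+cQ(U).
\end{equation}

Waves with speed close to $\cs$ were constructed by Chiron and Mari\c s \cite{CM1} for $N=2$ and $\Gamma\ne0$, and by Mari\c s \cite{Maris} for $N=3$. Each of these waves $U$, of speed $c$, has one of the following properties.
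\begin{itemize}
\item[(a)] $N=2$, $Q(U)<0$, and $E(U)\le E(\psi)$ for all $\psi\in\BE$ with $Q(\psi)=Q(U)$ and $\int V(|\psi|^2)dx>0$.
\item[(b)] $N=2$, and $U(c\,\cdot)$ minimizes $Q(\psi)+\int V(|\psi|^2)dx$ among all $\psi\in\BE$ with $\|\nabla\psi\|_2=\|\nabla U\|_2$.
\item[(c)] $N=3$, and $U$ minimizes $E_c$ among all nonconstant $\psi\in\BE$ with $E_c(\psi)=\int|\nabla_{x_\perp}\psi|^2dx$.
\end{itemize}
Property (a) covers both the global minimizers at fixed momentum, which exist when $V\ge0$, and the local minimizers which replace them when $V$ changes sign.

\subsection{Convergence to ground states for (KP-I)}

The expected limits are solitary waves of the Kadomtsev-Petviashvili I equation, that is, solutions of
\begin{equation}\tag{SW}
\frac1{\cs^2}\p_{z_1}\BW+\Gamma\BW\p_{z_1}\BW-\frac1{\cs^2}\p_{z_1}^3\BW+\Delta_{z_\perp}\p_{z_1}^{-1}\BW=0 .
\end{equation}
They are sought in the completion $\bY$ of $\p_{z_1}\mathcal C_c^\infty(\R^N)$ for the norm below, and they are critical points of the action $\bS$:
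$$\|w\|_\bY^2=\int\frac{w^2+(\p_{z_1}w)^2}{\cs^2}+|\nabla_{z_\perp}\p_{z_1}^{-1}w|^2\,dz,\qquad \bS(w)=\|w\|_\bY^2+\frac\Gamma3\int w^3dz .$$
We let $\Sm$ be the infimum of $\bS$ over the nonzero solutions of (SW) in $\bY$. A nonzero solution which attains it is a \emph{ground state}. Our purpose is to give a simple proof of the following result.

\begin{theo}[Chiron and Mari\c s, Theorem 6 in \cite{CM}]\label{main}
Assume (A2), (A4) and $\Gamma\neq0$. Let $c_n\in(0,\cs)$ tend to $\cs$, and let $U_n\in\BE$ be nonconstant solutions of {\rm(TW$_{c_n}$)} satisfying (a), (b) or (c). Put $\e_n=\sqrt{\cs^2-c_n^2}$. Then $|U_n|\to r_0$ uniformly, and
\begin{equation}\label{asymp}
E(U_n)\sim-\cs Q(U_n)\sim r_0^2\cs^4(7-2N)\Sm\,\e_n^{5-2N},\qquad E_{c_n}(U_n)\sim r_0^2\cs^2\Sm\,\e_n^{7-2N}.
\end{equation}
For large $n$ we have $|U_n|\ge r_0/2$ and
\begin{equation}\label{ansatz}
U_n(x)=r_0\big(1+\e_n^2A_n(z)\big)e^{i\e_n\vp_n(z)},\qquad z=(\e_nx_1,\e_n^2x_\perp).
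\end{equation}
There are a ground state $\BW$ and points $z^n\in\R^N$ such that, along a subsequence and for every $p\in(1,\infty)$,
\begin{equation}\label{conv}
A_n(\cdot-z^n)\to\BW\quad\mbox{and}\quad\p_{z_1}\vp_n(\cdot-z^n)\to\cs\BW\qquad\mbox{in }W^{2,p}(\R^N).
\end{equation}
\end{theo}

In \cite{CM} the convergence is stated in $W^{1,p}$ for $A_n$, $\p_{z_1}A_n$, $\p_{z_1}\vp_n$ and $\p_{z_1}^2\vp_n$. This is contained in \eqref{conv}.

The limit was predicted by Jones and Roberts \cite{JR}. B\'ethuel, Gravejat and Saut \cite{BGS1} proved it for the planar Gross-Pitaevskii minimizers of \cite{BGS2}, and \cite{CM} treated general nonlinearities and dimension three. Since then, Vassenet \cite{Va} has obtained the planar limit for the Euler-Korteweg system. In the opposite direction, Liu, Wang, Wei and Yang \cite{LWWY} and Chiron \cite{C} have built planar waves by perturbing the (KP-I) lump. In dimension three we know of no earlier proof of Theorem \ref{main} other than that of \cite{CM}.

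One difficulty there is that minimality controls the action but not the energy. For the Gross-Pitaevskii equation, energy bounds were deduced from action bounds by Bellazzini and Ruiz \cite{BR} in dimension three and, with the help of the Morse index, by Gui, Lai, Qin and Wei \cite{GLQW} in the plane. Those results concern speeds which stay away from $\cs$.

\subsection{Scheme of the proof of Theorem \ref{main}}

We may assume that $r_0=\cs=1$. Indeed, set $U(x)=r_0\check U(\cs x)$, $\check F(\varrho)=\cs^{-2}F(r_0^2\varrho)$ and $\check c=c/\cs$. Then $\Gamma$ is unchanged, $\check\e=\e/\cs$, and
$$(A,\BW,\vp)(z)=(\cs^{-2}\check A,\cs^{-2}\check\BW,\cs^{-1}\check\vp)(z_1,z_\perp/\cs),\qquad (E,Q,\bS)=(r_0^2\cs^{2-N}\check E,\ r_0^2\cs^{1-N}\check Q,\ \cs^{N-7}\check\bS),$$
so the statement is invariant. From now on $(U_n,c_n)$ is as in Theorem \ref{main} and we drop the index $n$. Thus
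$$c^2+\e^2=1,\qquad T:=E_c(U)\ge0,$$
where the sign comes from \eqref{poho}. Limits are taken as $n\to\infty$, estimates hold for large $n$, and constants do not depend on $n$.

The proof has three steps. The first is the only one which uses minimality.

\begin{prop}\label{upper}
We have $T\le\e^{7-2N}(\Sm+C\e^2)$. If $N=2$, we also have $\int|\nabla U|^2dx\le C\e$.
\end{prop}

For the second step, write $U=\rho e^{i\phi}$ and $\eta=\rho^2-1$, assuming for a moment that this is possible. In the variables $(\eta,\phi)$ the action is nearly the sum of a quadratic and a cubic form. The combination $3E_c-dE_c\cdot(\eta,\phi)$ removes the cubic part and leaves, up to a quartic error,
\begin{equation}\label{H}
H=\int(2-\rho^{-2})|\nabla\rho|^2+\Big|\nabla\phi-\frac c2\eta\, e_1\Big|^2+\frac{\e^2}4\eta^2\,dx .
\end{equation}
This quantity controls every term of the (KP-I) norm at the right scale. In dimension three we do not know beforehand that $U$ has no zeros, so we make the computation for a truncation of $U$. The truncation costs only $\BO(T^4\|\nabla U\|_2^2)$, which $H$ absorbs.

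\begin{prop}\label{lifting}
We have $\|\,|U|-1\|_\infty\to0$. For the resulting lifting $U=\rho e^{i\phi}$,
$$H=3T+\BO\Big(\int\eta^4dx\Big)\qquad\mbox{and}\qquad H\le C\e^{7-2N}.$$
\end{prop}

This takes the place of the study of the minimal action as a function of $c$, and of the averaging and continuation arguments, in Propositions 10 and 12 of \cite{CM}. We can now define $A$ and $\vp$ by \eqref{ansatz}, and we put
$$\nabla_\e=(\p_{z_1},\e\nabla_{z_\perp}),\qquad v=\nabla_\e\vp .$$

\begin{prop}\label{bounds}
We have $\liminf\|A\|_\infty>0$, and $\limsup\big(\|A\|_{W^{3,p}}+\|v\|_{W^{3,p}}\big)<\infty$ for every $p\in(1,\infty)$.
\end{prop}

The point is that $H$ controls half a transverse derivative of the amplitude, which gives at once a bound in $L^q$ for some $q>3$. Moreover, the nonlinear terms in the system for $(A,v)$ are functions of $A$ and $v$ alone, so that one interpolation leads from $L^q$ to $L^\infty$. This replaces the splitting of Fourier space into seven regions and the successive improvements of exponents in \cite{CM}.

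After a translation, $A$ then has a nonzero weak limit which solves (SW). Its action is at least $\Sm$ by definition, so Proposition \ref{upper} leaves no room for a loss of norm, and the convergence is strong.

\medskip
Several ingredients are borrowed. The long wave test maps, the multipliers $\phi$ and $\eta/\rho$ for waves without zeros, and the kernel $K_\e$ below with its multiplier bounds come from \cite{BGS2,BGS1,CM}. The product form of the Sobolev inequality is used in \cite{CM} to exclude vortices once the energy is bounded. The link between (a) and (b) is in \cite{CM1}. The combination which leads to \eqref{H} is the classical device for bounding Palais-Smale sequences \cite{AR}, and our estimate of the truncation error consists of two steps of an iteration in the manner of De Giorgi. Apart from the definition of $Q$ and textbook analysis, the only results used without proof are \eqref{poho} and Lemma \ref{dBS} below.

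\section{Ground states for (KP-I)}

The space $\bY$ consists exactly of the functions $w=\p_{z_1}\theta$ with $\nabla\theta\in L^2$ and $\p_{z_1}w\in L^2$, and then $\nabla_{z_\perp}\p_{z_1}^{-1}w=\nabla_{z_\perp}\theta$. To approximate such a $\theta$ by test functions, first restrict its Fourier transform to a large annulus, then use the density of $\mathcal C_c^\infty$ in $H^2$. The following facts are due to de Bouard and Saut; see \cite{dBS1} (Theorem 4.1 and the proof of Theorem 1.1) and \cite{dBS2} (Lemma 2.1).

\begin{lem}[\cite{dBS1,dBS2}]\label{dBS}
Let $N\in\{2,3\}$, $\cs=1$ and $\Gamma\ne0$. Ground states exist and belong to $H^2(\R^N)$. Every solution $\BW=\p_{z_1}\theta\in\bY$ of {\rm(SW)} satisfies
\begin{equation}\label{kp}
\Big(\int\BW^2,\ \int(\p_{z_1}\BW)^2,\ \int|\nabla_{z_\perp}\theta|^2,\ \frac\Gamma3\int\BW^3\Big)=\Big(\frac{7-2N}2,\ \frac N2,\ \frac{N-1}2,\ -2\Big)\bS(\BW).
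\end{equation}
In particular $\|\BW\|_\bY^2=3\bS(\BW)$ and $\Sm>0$.
\end{lem}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of Proposition \ref{upper}}

For $w=\p_{z_1}\theta\in\bY\cap H^2\subset L^\infty$ consider the map
$$\psi[w](x)=(1+\e^2w(z))e^{i\e\theta(z)},\qquad z=(\e x_1,\e^2x_\perp).$$
It has the form $(1+a)e^{i\phi}$ with $\p_{x_1}\phi=a$. By (A4), $V((1+a)^2)=a^2+(\frac\Gamma3-1)a^3+\BO(a^4)$. Since $2(1-c)=\e^2+\BO(\e^4)$, this gives
$$(1+a)^2a^2+V((1+a)^2)-c(2a+a^2)a=\e^2a^2+\frac\Gamma3a^3+\BO(\e^4a^2+a^4).$$
The density of $E_c$ is the left-hand side plus $|\nabla a|^2+(1+a)^2|\nabla_{x_\perp}\phi|^2$. As $dx=\e^{1-2N}dz$, we obtain, uniformly for $w$ in bounded subsets of $\bY\cap H^2$,
\begin{equation}\label{test}
E_c(\psi[w])=\e^{7-2N}\big(\bS(w)+\BO(\e^2)\big),\qquad
\|\nabla_{x_\perp}\psi[w]\|_2^2=\e^{7-2N}\big(\|\nabla_{z_\perp}\theta\|_2^2+\BO(\e^2)\big).
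\end{equation}
On such a set we also have $Q(\psi[w])<0<\int V(|\psi[w]|^2)dx$ if $w\ne0$ and $\e$ is small. Fix a ground state $\BW$. In each dimension we construct a path of test maps which meets the constraint.

\medskip
\noindent{\bf The case $N=3$.} By \eqref{kp}, $\bS(t\BW)=(3t^2-2t^3)\Sm\le\Sm$ for $t\ge0$. For $t\in[\frac12,2]$, \eqref{test} gives
$$E_c(\psi[t\BW])-\|\nabla_{x_\perp}\psi[t\BW]\|_2^2=\e\big(2t^2(1-t)\Sm+\BO(\e^2)\big).$$
This continuous function of $t$ changes sign. At one of its zeros, (c) yields $T\le E_c(\psi[t\BW])\le\e(\Sm+C\e^2)$.

\medskip
\noindent{\bf The case $N=2$.} Let $k=\|\nabla U\|_2^2$ and $\mathcal V(\psi)=\int V(|\psi|^2)dx$. The dilation $\psi\mapsto\psi(\tau\,\cdot)$ preserves $\|\nabla\psi\|_2$, divides $Q$ by $\tau$ and divides $\mathcal V$ by $\tau^2$. We claim that
\begin{equation}\label{compare}
T\le E_c(\psi)\qquad\mbox{whenever }\psi\in\BE,\quad\|\nabla\psi\|_2^2=k,\quad Q(\psi)<0<\mathcal V(\psi).
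\end{equation}
In case (b) this holds because $(Q+\mathcal V)(\psi(c\,\cdot))=c^{-2}(E_c(\psi)-k)$. In case (a), take $\tau=Q(\psi)/Q(U)>0$. Comparing $U$ with $\psi(\tau\,\cdot)$ gives $\mathcal V(\psi)\ge\tau^2\mathcal V(U)$. By \eqref{pohosum}, $2\mathcal V(U)=-cQ(U)>0$. Hence
$$E_c(\psi)\ge k+(\tau^2-2\tau)\mathcal V(U)\ge k-\mathcal V(U)=T .$$

For $0<t\le2$ the functions $w_t(z)=t^2\BW(tz_1,t^2z_2)$ are bounded in $\bY\cap H^2$, and \eqref{kp} gives
$$\bS(w_t)=\tfrac12(3t-t^3)\Sm\le\Sm,\qquad\bS(w_2)=-\Sm .$$
Put $\gamma_t=\psi[w_t]$ for $0<t\le2$, so that $E_c(\gamma_2)<0$ by \eqref{test}. For $t\ge2$ put $\gamma_t(x)=\gamma_2(x_1,2x_2/t)$; then
$$E_c(\gamma_t)=\frac t2E_c(\gamma_2)-\Big(\frac t2-\frac2t\Big)\|\p_{x_2}\gamma_2\|_2^2<0 .$$
The function $t\mapsto\|\nabla\gamma_t\|_2^2$ is continuous, is at most $Ct\e$ on $(0,2]$, and tends to infinity with $t$. It therefore equals $k$ at some $t>0$, and there $0\le T\le E_c(\gamma_t)$ by \eqref{compare}. This forces $t<2$. Hence $k\le C\e$ and $T\le\e^3(\Sm+C\e^2)$.\qed

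\subsection{Proof of Proposition \ref{lifting}}

We begin with a consequence of interior elliptic estimates. Let $m=\max(6,2p_0+2)$, so that $m=6$ if $N=3$.

\begin{lem}\label{local}
Let $U\in\BE$ solve {\rm(TW$_c$)} with $0\le c\le1$. Then $U\in\mathcal C^1$, and $U$ and $\nabla U$ are bounded. Let $d$ be either $|\,|U|-1|$ or $|U-1|$, and let $0<\delta\le1$. Then
\begin{equation}\label{bad}
\int_{\{d>\delta\}}1+|U|^m+|\nabla U|^2\,dx\le C_\delta\int(d-\delta/2)_+^m\,dx ,
\end{equation}
where $C_\delta$ depends only on $\delta$, $N$ and $F$. If the right-hand side is less than $1$, then $d\le\delta$ everywhere.
\end{lem}

\begin{proof}
The function $\Phi=e^{-icx_1/2}U$ solves $\Delta\Phi+(\frac{c^2}4+F(|\Phi|^2))\Phi=0$, so $|\Delta\Phi|\le C(1+|\Phi|^{2p_0+1})$. If $\Phi$ is bounded in $L^r$ on a ball, with $r\ge m$, it is bounded in $W^{2,r/(2p_0+1)}$ on a smaller ball. The Sobolev embedding then either gives all finite exponents or lowers $1/r$ by at least $\frac2N-\frac{2p_0}m>0$. After finitely many steps we find that a bound for $U$ in $L^m(B(x,2))$ implies a bound in $\mathcal C^1(B(x,1))$. As $|U|-1\in H^1\subset L^m$, the first assertion follows.

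Let $u=(d-\delta/2)_+$, so that $|U|\le2+u$, and suppose that $d(x)>\delta$. If $\int_{B(x,2)}u^m\le1$, then $u$ is Lipschitz on $B(x,1)$ with a constant depending only on $N$ and $F$, and $u(x)>\delta/2$. In all cases, therefore, $\int_{B(x,2)}u^m$ is at least a positive constant depending only on $\delta$, $N$ and $F$. Testing the equation for $\Phi$ with $\chi^2\Phi$, where $\chi$ is a cut-off function, we get
$$1\le\int_{B(x,1)}1+|U|^m+|\nabla U|^2\le C\int_{B(x,2)}1+|U|^m\le C_\delta\int_{B(x,2)}u^m .$$
This proves the last assertion. To obtain \eqref{bad}, sum over a maximal $1$-separated subset of $\{d>\delta\}$. The unit balls cover $\{d>\delta\}$ and the doubled balls have bounded overlap.
\end{proof}

\noindent{\bf Step 1. Lifting when $N=2$.} Let $a=|U|-1$ and $k=\|\nabla U\|_2^2\le C\e$. By (A2) and (A4), $V(|U|^2)\ge\frac12a^2-C|a|^m$. By \eqref{poho}, $\int V(|U|^2)dx\le k$. The Gagliardo-Nirenberg inequality gives $\|a\|_m^m\le Ck^{(m-2)/2}\|a\|_2^2$. Together these imply $\|a\|_2^2\le4k$ for large $n$, and then $\|a\|_m\to0$. By Lemma \ref{local}, $\|a\|_\infty\to0$. To treat both dimensions together below, we set $\tilde U=U$, $\Omega=\emptyset$ and $b=0$ when $N=2$.

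\medskip
\noindent{\bf Step 2. Truncation when $N=3$.} After multiplying $U$ by a constant of modulus one, we have $U-1\in L^6$. We use the Sobolev inequality in the form
\begin{equation}\label{sob}
\|u\|_6^3\le C\|\p_{x_1}u\|_2\,\|\nabla_{x_\perp}u\|_2^2\qquad(u\in L^6(\R^3),\ \nabla u\in L^2),
\end{equation}
which follows from the usual one by a dilation in $x_1$. Recall that $\|\nabla_{x_\perp}U\|_2^2=T\le C\e$. Applying \eqref{sob} to $u=(|U-1|-\delta/2)_+$ and using \eqref{bad}, we find
$$\int_{\{|U-1|>\delta\}}1+|U|^6+|\nabla U|^2\,dx\le C_\delta T^2\int_{\{|U-1|>\delta/2\}}|\nabla U|^2dx .$$
We use this twice, with $\delta=\frac14$ and $\delta=\frac18$. For $\Omega=\{|U-1|>\frac14\}$ the result is
\begin{equation}\label{b}
b:=\int_\Omega1+|U|^6+|\nabla U|^2\,dx\le C\e^4\|\nabla U\|_2^2 .
\end{equation}
Let $\tilde U$ be the projection of $U$ onto the closed disc of centre $1$ and radius $\frac14$. Thus $\tilde U=U$ outside $\Omega$ and $\tilde U=1+\frac{U-1}{4|U-1|}$ in $\Omega$. As $\Omega$ has finite measure, $\tilde U\in\BE$. Almost everywhere,
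\begin{equation}\label{proj}
|\p_{x_j}\tilde U|\le|\p_{x_j}U|\quad(1\le j\le3),\qquad(1+|U|)|\nabla\tilde U|\le C|\nabla U| .
\end{equation}

\noindent{\bf Step 3. The identity.} In both dimensions we can write $\tilde U=\rho e^{i\phi}$ with $\frac34\le\rho\le\frac54$, $\eta=\rho^2-1\in H^1$ and $\nabla\phi\in L^2$. Define $H$ by \eqref{H}, and note that $2-\rho^{-2}\ge\frac29$. We claim that
\begin{align}
\int|\nabla\rho|^2+\rho^2|\nabla\phi|^2-c\eta\,\p_{x_1}\phi+V(\rho^2)\,dx&=T+\BO(b),\label{i1}\\
\int2|\nabla\rho|^2+2\rho^2|\nabla\phi|^2-c\eta\,\p_{x_1}\phi\,dx&=NT+\BO(b),\label{i2}\\
\int2\rho^2|\nabla\phi|^2-c\eta\,\p_{x_1}\phi\,dx&=\BO(b),\label{i3}\\
\int(1+\rho^{-2})|\nabla\rho|^2+\eta|\nabla\phi|^2-c\eta\,\p_{x_1}\phi-\eta F(\rho^2)\,dx&=\BO(b).\label{i4}
\end{align}
The contribution of $\Omega$ to each left-hand side is $\BO(b)$ by \eqref{proj}.

The densities $|\nabla U|^2$, $V(|U|^2)$ and $\langle i\p_{x_1}U,U\rangle$ agree almost everywhere outside $\Omega$ with those of $\tilde U$, and all of them are $\BO(b)$ in $L^1(\Omega)$. So the kinetic energy, the potential energy and the momentum change by $\BO(b)$ when $U$ is replaced by $\tilde U$. The definition of $T$ and \eqref{pohosum} now give \eqref{i1} and \eqref{i2}.

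The scalar product of (TW$_c$) with $iU$ shows that the field $J=2\langle\nabla U,iU\rangle-c(|U|^2-1)e_1$ is divergence free. It belongs to $L^2$ because $U$ is bounded, hence $\int J\cdot\nabla\phi\,dx=0$. Outside $\Omega$, $J\cdot\nabla\phi$ is the integrand of \eqref{i3}. In $\Omega$, \eqref{proj} gives $|J\cdot\nabla\phi|\le C(1+|U|+|\nabla U|)|\nabla U|$. This proves \eqref{i3}.

Finally, $F(|U|^2)U\in L^2$, so we may test (TW$_c$) with $\zeta=(1-\rho^{-2})\tilde U\in H^1$:
$$\int\langle\nabla U,\nabla\zeta\rangle+c\langle i\p_{x_1}U,\zeta\rangle-F(|U|^2)\langle U,\zeta\rangle\,dx=0 .$$
Outside $\Omega$ the integrand is that of \eqref{i4}. In $\Omega$ we have $|\zeta|\le C$, $|\nabla\zeta|\le C|\nabla U|$ and $|F(|U|^2)U|\le C(1+|U|^6)$. This proves \eqref{i4}.

By (A4), $3V(\rho^2)+\eta F(\rho^2)=\frac14\eta^2+\BO(\eta^4)$ for $\frac34\le\rho\le\frac54$; the cubic terms cancel. Also
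$$|\nabla\phi|^2-c\eta\,\p_{x_1}\phi+\tfrac14\eta^2=\big|\nabla\phi-\tfrac c2\eta\, e_1\big|^2+\tfrac{\e^2}4\eta^2 .$$
Therefore the combinations $3\times\eqref{i1}-\eqref{i3}-\eqref{i4}$ and $\eqref{i2}-\eqref{i3}$ read
\begin{equation}\label{key}
H=3T+\BO\big(b+\|\eta\|_4^4\big),\qquad2\|\nabla\rho\|_2^2=NT+\BO(b).
\end{equation}

\noindent{\bf Step 4. Absorption of the errors.} If $N=2$, then $\|\eta\|_4^4\le C\|\eta\|_2^2\|\nabla\eta\|_2^2\le C\e T$ by Step 1 and \eqref{key}. Thus $H\le CT\le C\e^3$, as required.

Let $N=3$. We have $\|\eta\|_2\le2\e^{-1}H^{1/2}$ by \eqref{H}, $\|\p_{x_1}\eta\|_2^2\le C(T+b)$ by \eqref{key}, and $\|\nabla_{x_\perp}\eta\|_2^2\le CT\le C\e$ by \eqref{proj}. Hence \eqref{sob} gives
$$\|\eta\|_4^4\le\|\eta\|_2\|\eta\|_6^3\le CH^{1/2}(T+b)^{1/2},$$
and \eqref{key} implies $H\le C(T+b)$. On the other hand, by \eqref{H},
$$\|\nabla U\|_2^2\le b+\|\nabla\tilde U\|_2^2\le b+C\e^{-2}H .$$
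In view of \eqref{b} this gives $\|\nabla U\|_2^2\le C\e^{-2}H$ and $b\le C\e^2H$ for small $\e$. We conclude that
$$H\le CT\le C\e\qquad\mbox{and}\qquad\|\nabla U\|_2^2\le C/\e .$$
Now \eqref{sob} yields $\|U-1\|_6^6\le CT^2\|\nabla U\|_2^2\le C\e$, and Lemma \ref{local} shows that $\|U-1\|_\infty\to0$. For large $n$, then, $\Omega$ is empty, $\tilde U=U$ and $b=0$, so that \eqref{key} is the desired identity.\qed

\subsection{Proof of Proposition \ref{bounds}}

From here on all functions, including $\rho=1+\e^2A$ and $\eta=\rho^2-1$, are regarded as functions of $z$. We know that $\|\eta\|_\infty\to0$. By Lemma \ref{local}, $A$ and $v$ belong to $L^2\cap L^\infty$ for each large $n$. Put
$$\BA=\frac\eta{2\e^2}=\frac{1+\rho}2A,\qquad R=\frac{\p_{z_1}\vp-c\BA}\e ,$$
and note that $\nabla\BA=\rho\nabla A$. The bound in Proposition \ref{lifting} becomes
\begin{equation}\label{Hz}
\e^{2N-7}H=\int(2-\rho^{-2})|\nabla_\e A|^2+R^2+|\nabla_{z_\perp}\vp|^2+\BA^2\,dz\le C .
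\end{equation}

\noindent{\bf Step 1. A bound in $L^{16/5}$.} Since $c\BA=\p_{z_1}\vp-\e R$ and $|\xi_\perp|\,|\widehat{\p_{z_1}\vp}|=|\xi_1|\,|\widehat{\nabla_{z_\perp}\vp}|$, we have
$$c\,|\xi_\perp|\,|\widehat\BA|^2\le|\xi_1\widehat\BA|\,|\widehat{\nabla_{z_\perp}\vp}|+|\e\xi_\perp\widehat\BA|\,|\widehat R| .$$
The four factors on the right are bounded in $L^2$ by \eqref{Hz}. Hence $\int\omega|\widehat\BA|^2d\xi\le C$, where $\omega=1+\xi_1^2+|\xi_\perp|$. For $N\le3$,
$$\int\omega^{-8/3}d\xi=C\int_\R(1+\xi_1^2)^{N-1-8/3}d\xi_1<\infty .$$
The Hausdorff-Young and H\"older inequalities give
\begin{equation}\label{Lq}
\|A\|_{16/5}\le C\|\widehat\BA\|_{16/11}\le C\|\omega^{1/2}\widehat\BA\|_2\,\|\omega^{-1/2}\|_{16/3}\le C .
\end{equation}

\noindent{\bf Step 2. The system for $(A,v)$.} Define $G$ by $-(1+a)F((1+a)^2)=a+G(a)$. By (A4), $G$ is $\mathcal C^2$ near $0$ and $G(a)=\frac{\Gamma-3}2a^2+\BO(a^3)$. In polar form (TW$_c$) reads
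$$-\Delta_x\rho+\rho|\nabla_x\phi|^2-c\rho\,\p_{x_1}\phi-\rho F(\rho^2)=0,\qquad{\rm div}_x\big(\rho^2\nabla_x\phi-\tfrac c2\eta\, e_1\big)=0 .$$
Since $\nabla_x=\e\nabla_\e$ and $\nabla_x\phi=\e^2v$, these equations become, with $\Delta_\e=\nabla_\e\cdot\nabla_\e$,
\begin{equation}\label{system}
-\e^2\Delta_\e A+A-cv_1=\e^2f,\qquad\nabla_\e\cdot(v-cAe_1-\e^2g)=0,
\end{equation}
where
\begin{equation}\label{fg}
f=cAv_1-\rho|v|^2-\e^{-4}G(\e^2A),\qquad g=\tfrac c2A^2e_1-(1+\rho)Av .
\end{equation}
In particular $|f|+|g|\le C(A^2+|v|^2)$.

Let $\xi_\e=(\xi_1,\e\xi_\perp)$, and let $\Pi_\e$ be the operator with symbol $\xi_\e\otimes\xi_\e/|\xi_\e|^2$. It is conjugate by a dilation to a matrix of products of Riesz transforms. Its norm on $L^p$, $1<p<\infty$, is therefore finite and independent of $\e$. As $\Pi_\e v=v$, the second equation in \eqref{system} gives
\begin{equation}\label{v}
v=\Pi_\e(cAe_1+\e^2g)=\Pi_\e(c\BA e_1-\eta v).
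\end{equation}
We insert this in the first equation and use $1-c^2\xi_1^2/|\xi_\e|^2=\e^2|\xi|^2/|\xi_\e|^2$. The result is
\begin{equation}\label{A}
A=K_\e(D)\big(f+c\,e_1\cdot\Pi_\e g\big),\qquad K_\e(\xi)=\frac{|\xi_\e|^2}{|\xi_\e|^4+|\xi|^2}.
\end{equation}

Clearly $0\le K_\e\le1$ and $|\xi|K_\e\le\frac12$. The numerator and the denominator of $K_\e$ are polynomials $P$ of degree at most two in $\xi_1^2,\dots,\xi_N^2$ with nonnegative coefficients. Such polynomials satisfy $|\xi^\alpha\p^\alpha P|\le CP$ with an absolute constant. It follows that each of the symbols $M=K_\e$ and $M=\xi_jK_\e$ satisfies
$$|\xi^\alpha\p^\alpha M|\le C|M|\le C\qquad\mbox{for all }\alpha\in\{0,1\}^N,$$
uniformly in $\e$. By the Marcinkiewicz multiplier theorem (\cite{St}, Chapter IV, \S6), these bounds imply that $M(D)$ is bounded on $L^p$ for $1<p<\infty$, uniformly in $\e$. Thus, for $j\ge0$,
\begin{equation}\label{gain}
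\|A\|_{W^{j+1,p}}\le C_{j,p}\big(\|f\|_{W^{j,p}}+\|g\|_{W^{j,p}}\big).
\end{equation}

\noindent{\bf Step 3. Bounds in $L^\infty$ from above and below.} In this step and the next, how large $n$ must be may depend on $p$. For $2\le p<\infty$, \eqref{v} gives $\|v\|_p\le C_p\|A\|_p+C_p\|\eta\|_\infty\|v\|_p$, hence $\|v\|_p\le C_p\|A\|_p$. By \eqref{gain},
\begin{equation}\label{quad}
\|A\|_{W^{1,p}}\le C_p\|A\|_{2p}^2\le C_p\|A\|_\infty\|A\|_p\qquad(1<p<\infty).
\end{equation}
If $A$ were zero, $v$ would be zero and $U$ would be constant. So \eqref{quad} with $p=2$ gives $\|A\|_\infty\ge1/C_2$. With $p=q:=16/5>N$, the Gagliardo-Nirenberg inequality and \eqref{quad} give
$$\|A\|_\infty\le C\|\nabla A\|_q^{N/q}\|A\|_q^{1-N/q}\le C\|A\|_\infty^{N/q}\|A\|_q .$$
By \eqref{Lq} we conclude that $\|A\|_\infty\le C$.

\medskip
\noindent{\bf Step 4. Derivatives.} Let $X^j$ be the set of sequences $u=(u_n)$ such that $\limsup\|u_n\|_{W^{j,p}}<\infty$ for every $p\in(1,\infty)$. It is an algebra by H\"older's inequality. By \eqref{Hz} and Step 3, $A$ and $v$ are bounded in $L^p$ for $2\le p<\infty$, so $f,g\in X^0$. Then $A\in X^1$ by \eqref{gain}, and $v\in X^0$ by the first formula in \eqref{v}.

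Suppose that $A\in X^{j+1}$ and $v\in X^j$ for some $j\le2$. Then $\BA,\eta\in X^{j+1}$. Let $|\alpha|=j$, and let $D_yu=(u(\cdot+y)-u)/|y|$ be a difference quotient. By the Leibniz rule and H\"older's inequality, $D_y\p^\alpha(\eta v)-\eta(\cdot+y)D_y\p^\alpha v$ is bounded in $L^p$ uniformly in $y$, since it involves at most $j+1$ derivatives of $\eta$ and $j$ derivatives of $v$. Hence \eqref{v} gives
$$\|D_y\p^\alpha v\|_p\le C_p+C_p\|\eta\|_\infty\|D_y\p^\alpha v\|_p .$$
The left-hand side is finite and the last term can be absorbed, so $v\in X^{j+1}$.

If $j\le1$, we deduce that $f,g\in X^{j+1}$. For the only nonpolynomial term this follows from the chain rule, because the function $t\mapsto\e^{-4}G(\e^2t)$ vanishes at $0$ and is bounded in $\mathcal C^2$ on bounded intervals as $\e\to0$. Then $A\in X^{j+2}$ by \eqref{gain}. Taking $j=0,1,2$ in turn, we obtain $A,v\in X^3$.\qed

\subsection{Proof of Theorem \ref{main} completed}

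By Proposition \ref{bounds} we may translate so that $|A(0)|$ stays away from zero. Along a subsequence, $A$ converges weakly in $H^3$ and locally uniformly to a function $\BW$, which is nonzero and belongs to every $W^{3,p}$, $1<p<\infty$. By \eqref{Hz},
\begin{equation}\label{vA}
\|v-Ae_1\|_2\le C\e ,
\end{equation}
and we may assume that $\nabla\vp$ converges weakly in $L^2$ to a gradient $\nabla\theta$. Then $\p_{z_1}\theta=\BW$ by \eqref{vA}, so $\BW\in\bY$.

Differentiate the first equation in \eqref{system} with respect to $z_1$, add $c$ times the second, and divide by $\e^2$:
$$\p_{z_1}A-\p_{z_1}\Delta_\e A+c\,\Delta_{z_\perp}\vp=\p_{z_1}f+c\,\nabla_\e\cdot g .$$
By \eqref{fg} and \eqref{vA}, $f\to-\frac{\Gamma-3}2\BW^2$ and $g\to-\frac32\BW^2e_1$ in $L^1_{loc}$. Passing to the limit in the sense of distributions, we get
$$\p_{z_1}\BW-\p_{z_1}^3\BW+\Delta_{z_\perp}\theta=-\frac\Gamma2\p_{z_1}(\BW^2),$$
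which is (SW). Since $\BW\ne0$, Lemma \ref{dBS} gives $\|\BW\|_\bY^2=3\bS(\BW)\ge3\Sm$.

The vector $Z=(A,\p_{z_1}A,\nabla_{z_\perp}\vp)$ converges weakly in $L^2$ to $(\BW,\p_{z_1}\BW,\nabla_{z_\perp}\theta)$, whose norm is $\|\BW\|_\bY$. Also $\int\eta^4dx=\BO(\e^{9-2N})$, because $A$ is bounded in $L^4$. We use in turn weak lower semicontinuity, then \eqref{Hz} with Proposition \ref{lifting}, then Proposition \ref{upper}:
$$3\Sm\le\|\BW\|_\bY^2\le\|Z\|_2^2+o(1)\le3\e^{2N-7}T+o(1)\le3\Sm+o(1).$$
It follows that $\BW$ is a ground state, that $\e^{2N-7}T\to\Sm$, and that $Z$ converges strongly in $L^2$.

With \eqref{vA}, this shows that $A$ and $\p_{z_1}\vp=v_1$ tend to $\BW$ in $L^2$. By Proposition \ref{bounds} and H\"older's inequality they converge in $L^p$ for all $p\in(1,\infty)$. The inequality $\|u\|_{W^{2,p}}\le C\|u\|_p^{1/3}\|u\|_{W^{3,p}}^{2/3}$ then gives \eqref{conv}. Finally, by \eqref{kp},
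$$-\e^{2N-5}Q(U)=2\int\BA\,\p_{z_1}\vp\,dz\longrightarrow2\int\BW^2dz=(7-2N)\Sm ,$$
and $E(U)=T-cQ(U)\sim-Q(U)$. This is \eqref{asymp} along our subsequence. The argument applies to any subsequence of $(U_n)$, and the limits in \eqref{asymp} do not depend on $\BW$. Hence \eqref{asymp} holds for the whole sequence.\qed

\end{document}
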